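# Thresholded Gradient Descent for Cubic Sketchings via Contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Hao, Zhang and Cheng on sparse and low-rank tensor estimation from cubic sketchings. The update is shown to be a local contraction that nearly fixes the true parameter, and no high-order concentration inequality is needed. The theorem is false as printed, so we prove it in corrected form, with a warm start independent of the sample. For soft thresholding we keep the original sample size, step sizes, initial accuracy and dependence on the rank. For arbitrary thresholding rules we cover runs whose length is a small power of the sample size. These rules cost one more factor of the rank, which we show is unavoidable.

## 1 Introduction

A tensor parameter often has far more entries than there are observations, and can then be estimated only through structure such as sparsity and low rank. Hao, Zhang and Cheng [1] studied the cubic sketching model
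$$y_i=\langle \mathcal T^*,x_i\circ x_i\circ x_i\rangle+\epsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$
which arises in regression with three-way interactions. For a tensor of rank $K$ with $s$-sparse factors in $\mathbb R^p$, they compute a warm start and refine it by thresholded gradient descent.

Their main theorem [1, Theorem 1] concerns the refinement. It asserts that when $n\gtrsim K^2(s\log(ep/s))^{3/2}\log^4 n$, the iterates converge geometrically until the squared error is of order $\sigma^2Ks\log p/n$. The proof expands the gradient into many high-order products and bounds them separately, using concentration inequalities developed for that purpose.

The proof given here rests on three facts.

1. The soft-thresholded update is a contraction on the points near the truth that are not aligned with any $x_i$.
2. It moves the truth by at most the step size times the statistical error.
3. The iterates do not become aligned with any $x_i$.

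The first fact needs only Bernstein's inequality and a net, because the assumed sample size exceeds the number of active parameters by a power of $n$. The third handles the dependence of the iterates on the data. That step is missing from [1], where inequalities for fixed vectors are applied to the iterates.

The printed statement also needs corrections, which we justify by counterexamples. Remark 2 lists them, and Remark 3 states the two cases that our theorem leaves open.

Several ideas come from earlier work. The threshold level and the comparison with an iteration restricted to a fixed support are due to Cai, Li and Ma [2], and are also used in [1]. Combining local contraction with leave-one-out sequences is the method of Ma, Wang, Chi and Chen [3], who also identify alignment with a design vector as the obstacle. See [4] for rank-one matrix measurements and [5] for leave-one-out analysis of proximal gradient descent. For discontinuous rules we use the Gaussian conditioning of Bolthausen [6] and Bayati and Montanari [7], with a coupling like that of Reeves [8]. We know of no other proof of [1, Theorem 1].

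Section 2 collects standard facts and Section 3 describes the algorithm. Section 4 states the results and key lemmas, and Section 5 discusses them. All proofs are in the supplement.

## 2 Preliminary

We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\mathbb E_n$ for the sample average. Constants $c,C,C_0,C_1$ depend only on the constants in the assumptions. We may take $n$ larger than any constant, since otherwise the probability bounds are void.

We use the following standard facts [9, 10].

- If $Z_i$ are i.i.d. with $\|Z_i\|_{\psi_1}\le b$, then $\mathbb P(|\mathbb E_nZ-\mathbb EZ|>bv)\le 2e^{-cnv^2}$ for $0<v\le1$ (Bernstein).
- A subset of a ball of radius $b$ in $\mathbb R^d$ has a $v$-net of size at most $(1+2b/v)^d$.
- An $n\times m$ standard Gaussian matrix with $m\le n/4$ has operator norm at most $2\sqrt n$ with probability at least $1-2e^{-cn}$.
- For standard Gaussian $x$, a polynomial $P$ of degree $d$ satisfies $\mathbb EP^4\le 9^d(\mathbb EP^2)^2$.

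For a symmetric tensor $\mathcal S$ and vectors $u,v,w$, Wick's formula and Hölder's inequality give
$$\mathbb E\langle\mathcal S,x^{\circ3}\rangle^2=6\|\mathcal S\|^2+9\sum_i\Big(\sum_j\mathcal S_{ijj}\Big)^2, \tag{2.1}$$
$$\|(x^\top u)(x^\top v)(x^\top w)\|_{L^2}\le\sqrt{15}\,\|u\|\|v\|\|w\|. \tag{2.2}$$

A *thresholding rule* is a Borel function $\varphi_h(u)$ that vanishes for $|u|\le h$ and satisfies $|\varphi_h(u)-u|\le h$. The soft rule $S_h(u)=\operatorname{sign}(u)(|u|-h)_+$ satisfies
$$|S_h(u)-S_{h'}(u')|\le|u-u'|+|h-h'|,\qquad |\varphi_h(u)-S_h(u)|\le2h. \tag{2.3}$$

## 3 Symmetric Tensor Estimation via Cubic Sketchings

In (1.1), let the $x_i$ be i.i.d. $N(0,I_p)$ and let
$$\mathcal T^*=\sum_{k=1}^K\eta_k^*(\beta_k^*)^{\circ3},\qquad \eta_k^*>0,\quad\|\beta_k^*\|=1,\quad\|\beta_k^*\|_0\le s\le p.$$
Put $R=\eta^*_{\max}/\eta^*_{\min}$.

### 3.1 Initialization

As in [1, Lemma 11], let $\varepsilon_0=K^{-1}R^{-4/3}/2160$. The warm start $\{\eta_k,\beta_k^{(0)}\}$ is assumed to satisfy, with probability $1-O(1/n)$,
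$$\|\beta_k^{(0)}\|_0\le Cs,\qquad\|\beta_k^{(0)}-\beta_k^*\|\le\varepsilon_0,\qquad|\eta_k-\eta_k^*|\le\varepsilon_0\eta_k^*\qquad(k\le K). \tag{3.1}$$

### 3.2 Thresholded Gradient Descent

The weights $\eta_k$ stay fixed. For $B=(\beta_1,\dots,\beta_K)$ define
$$\mathcal T_B=\sum_k\eta_k\beta_k^{\circ3},\qquad f_B(x)=\langle\mathcal T_B,x^{\circ3}\rangle,\qquad\mathcal L(B)=\mathbb E_n(f_B-y)^2.$$
Let $w_k(B)\in\mathbb R^n$ have entries $w_{ki}=6\eta_k(f_B(x_i)-y_i)(x_i^\top\beta_k)^2$, and let $\lambda=\sqrt{4\log(np)}$. The gradient and the threshold level are
$$\nabla_k\mathcal L(B)=\frac1n\sum_iw_{ki}x_i,\qquad h_k(B)=\frac\lambda n\|w_k(B)\|.$$
With $\phi=\mathbb E_ny^2$ and $\alpha=\mu/\phi$, the update is applied coordinatewise:
$$\beta_k^{(t+1)}=\varphi_{\alpha h_k(B^{(t)})}\big(\beta_k^{(t)}-\alpha\nabla_k\mathcal L(B^{(t)})\big). \tag{3.2}$$

## 4 Theoretical Analysis

### 4.1 Assumptions

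The following conditions are implied by Conditions 2–5 of [1], all of which the original proof assumes [1, Lemma 11].

**Condition 1 (Parameter space).** $K\le Cs$ and $R\le C$.

**Condition 2 (Parameter incoherence).** $|\langle\beta_k^*,\beta_l^*\rangle|\le K^{-1/2}/200$ for $k\ne l$.

**Condition 3 (Sub-exponential noise).** The $\epsilon_i$ are i.i.d., centered and independent of the design. Their variance $\sigma^2$ satisfies $0<\sigma\le C\sum_k\eta_k^*$, and $\|\epsilon_i/\sigma\|_{\psi_1}\le C$.

**Condition 4 (Sample complexity).** $n\ge CK^2(s\log(ep/s))^{3/2}\log^4n$.

### 4.2 Main Theoretical Results

For $\nu\in\{1,K\}$ and suitable constants $c,C_0$, set
$$\kappa=1-\frac{c\mu}{K^2},\qquad\mathcal E_1=4K(\eta_{\max}^*)^{2/3}\varepsilon_0^2,\qquad\mathcal E_2=C_0\nu K(\eta_{\min}^*)^{-4/3}.$$
Let $t^*$ be the real number with $\mathcal E_1\kappa^{t^*}=\mathcal E_2\sigma^2s\log(np)/n$.

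**Theorem 1 (Statistical and Optimization Errors).** *Assume Conditions 1–4 and $0<\mu\le R^{-2}/300$. Let the warm start satisfy (3.1) and be independent of the sample. Run (3.2) for $T$ steps in either of the following cases:*

*(a) $\varphi$ is the soft rule, $T$ is arbitrary, and $\nu=1$;*

*(b) $\varphi$ is any rule, $K(T+2)\le n^{c}$, and $\nu=K$.*

*If $t^*\ge0$, then with probability at least $1-C/n-CT/n^2$,*
$$\sum_{k=1}^K\big\|\sqrt[3]{\eta_k}\,\beta_k^{(t)}-\sqrt[3]{\eta_k^*}\,\beta_k^*\big\|^2\le\mathcal E_1\kappa^t+\mathcal E_2\frac{\sigma^2s\log(np)}n\qquad(0\le t\le T), \tag{4.1}$$
$$\|\mathcal T_{B^{(t)}}-\mathcal T^*\|^2\le C_1\nu\,\frac{\sigma^2Ks\log(np)}n\qquad(t^*\le t\le T). \tag{4.2}$$

**Remark 1 (Comparison with the original theorem).** The sample size, the noise class, $\varepsilon_0$ and $\mathcal E_1$ are those of [1], and $C_1$ is independent of $K,s,p,n,\sigma$. Every step size allowed there is allowed here, and the failure probability improves on $O(TKs/n)$. The constant in $\mathcal E_2$ is unspecified in [1]. Its order $K$ in case (a) is the one that matches the lower bound [1, Theorem 4], since the two errors are locally comparable by Lemma 1.

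The next two results show that the printed statement is false. In both, $\mu$ and $\sigma$ are fixed admissible values and the noise is Gaussian.

**Proposition 1 (Dependent warm start).** *Let $K=1$, $p=s$ and $n=s^2$. There is a data-dependent warm start satisfying (3.1) such that, with probability tending to one, every rule gives $\beta^{(t)}=0$ for all $t\ge1$.*

**Proposition 2 (General rules).** *For each even $K\ge4$ there are a rule, a model with fixed $p$ and $s=K$ satisfying Conditions 1–3, and a deterministic warm start satisfying (3.1), with the following property. With probability tending to one as $n\to\infty$,*
$$\|\mathcal T_{B^{(t)}}-\mathcal T^*\|^2\ge c\,\sigma^2K^2s\log(np)/n\qquad\text{for all }t\ge t_0.$$
*Here $c$ is absolute and $t_0$ does not depend on $n$.*

**Remark 2 (Corrections).** By Proposition 1, the warm start needs some restriction beyond (3.1). We use independence, which one split of the sample provides. Proposition 2 shows the need for $\nu=K$ in case (b). It also shows that $\log(np)$ cannot in general be replaced by $\log p$, although the two are comparable when $n\le p^C$.

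Three normalizations are also corrected, for reasons given in Section C.3:

- The level $h_k$ carries the same factor $6$ as the gradient.
- The numerical constant in $\kappa$ is smaller.
- The error in $\eta_k$ is relative. The absolute bound in [1] implies ours when $\eta^*_{\min}\ge1$.

**Remark 3 (Cases not covered).** We do not treat rules other than the soft one when $K(T+2)>n^c$. We also do not prove (4.1) when $t^*<0$. In that case the statistical error exceeds the initial error, and the warm start already satisfies (4.2). The induction in [1, Section B.2] uses an inequality of the same kind as $t^*\ge0$. By the bound on $\delta$ in (4.3), $t^*\ge0$ is automatic when $K\le n^{1/25}$, and hence in case (b).

### 4.3 Key Lemmas: Local Contraction

Condition on a warm start satisfying (3.1). Rescaling $y$, $\eta^*$ and $\eta$ together leaves the iterates unchanged, so assume $\eta_{\min}^*=1$. Define
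$$a_k=(\eta_k^*/\eta_k)^{1/3}\beta_k^*,\qquad A=(a_1,\dots,a_K),\qquad r=\sqrt K\varepsilon_0 .$$
Then $\mathcal T_A=\mathcal T^*$, $\|a_k-\beta_k^*\|\le0.34\varepsilon_0$ and $\|B^{(0)}-A\|\le1.34r$.

Let $F$ be the union of the supports of all $\beta_k^*$ and $\beta_k^{(0)}$, so that $m=|F|\le CKs$. We restrict all vectors, and the update, to the coordinates in $F$. Section B.1 shows that this does not change the iterates. Let $X$ be the resulting $n\times m$ design matrix.

The small parameter in the proof is $\delta=\sqrt{K^2s\log(np)/n}$. It satisfies
$$\delta\le n^{-1/15},\qquad\sigma\delta\le1,\qquad\sigma^2\delta^2/K\le C\delta. \tag{4.3}$$
To see the first bound, put $L=\log(ep/s)$. Since $K\le Cs$, we have $K^2sL\le C(K^2(sL)^{3/2})^{6/7}\le Cn^{6/7}$, while $\log(np)\le3L\log n$. The second follows from $t^*\ge0$, which reads $C_0\nu\sigma^2\delta^2/K\le4R^{2/3}r^2$, on taking $C_0\ge1$. The third follows from the second and $\sigma\le CK$.

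Let $M=n^{c_1}$, and write $a\preceq b$ for $a\le CM^Cb$. The finitely many exponents of $M$ that occur below do not depend on $c_1$. We fix $c_1>0$ so small that each quantity shown to be $\preceq\sqrt\delta$ is $o(1)$. In case (b) we require $K(T+2)\le M$.

Define the convex sets
$$\mathcal B=\{B:\|B-A\|\le4r\},\qquad\mathcal R=\Big\{B\in\mathcal B:\ \max_{i\le n}\sum_k|x_i^\top(\beta_k-a_k)|\le M\Big\}.$$
For a direction $U=(u_1,\dots,u_K)$, write $\mathcal T_B'[U]$ and $f_B'[U]$ for the derivatives in $B$, and put $N(U)=\sum_k\eta_k^2\|u_k\|^2$.

**Lemma 1 (Population geometry).** *For $B\in\mathcal B$ and all $U$,*
$$2.9N(U)\le\|\mathcal T'_B[U]\|^2\le10N(U),\qquad\mathbb Ef_B'[U]^2\ge17N(U),\qquad\|f_B-f_A\|_{L^2}\le0.022 .$$

**Lemma 2 (Empirical curvature).** *With probability at least $1-C/n$,*
$$\max_{i,j,k}\{|x_{ij}|,|x_i^\top a_k|,|\epsilon_i|/\sigma\}\le M,\qquad\|X\|_{op}\le2\sqrt n,\qquad K\le\phi\le CK^2, \tag{4.4}$$
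*and, for all $B\in\mathcal R$ and all $U$,*
$$\|U\|^2+\mathbb E_nf'_B[U]^2\le\nabla^2\mathcal L(B)[U,U]\le300KR^2\|U\|^2. \tag{4.5}$$

Let $\Phi$ be the update map for the soft rule, and let $h=(h_1,\dots,h_K)$.

**Lemma 3 (Contraction).** *On the event of Lemma 2, all $B,B'\in\mathcal R$ satisfy*
$$\|\Phi(B)-\Phi(B')\|+2\alpha\sqrt m\,\|h(B)-h(B')\|\le(1-\alpha/4)\|B-B'\|.$$

**Lemma 4 (Displacement of the truth).** *With probability at least $1-C/n$,*
$$\|\Phi(A)-A\|\le C\alpha\sigma\delta/\sqrt K,\qquad\sqrt m\,\|h(A)\|\le C\sigma\delta .$$

## 5 Discussions

The soft rule is the only non-expansive thresholding rule. For it, the statistical error is decided by one update at the truth, where only $Ks$ coordinates move. Other rules can keep about $K^2s$ coordinates active, as in Proposition 2. We do not know whether hard thresholding attains $\nu=1$.

Like [1, Theorem 1], our result takes the warm start as given. It applies to any first stage that achieves (3.1) on a separate half of the data. We make no claim about the initialization result [1, Theorem 2].

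---

# Supplement

## A Proofs of the Key Lemmas

### A.1 Proof of Lemma 1: Population Geometry

For $B\in\mathcal B$ we have $\|\beta_k-\beta_k^*\|\le4.34r\le0.0021K^{-1/2}$. Hence $\|\beta_k\|\in[0.997,1.003]$, and $|\beta_k^\top\beta_l|\le\rho:=0.01K^{-1/2}$ for $k\ne l$. In particular $\|B\|_{op}^2\le1.01+K\rho$.

With $v_k=\eta_ku_k$,
$$\|\mathcal T_B'[U]\|^2=\sum_{k,l}\Big[3(\beta_k^\top\beta_l)^2\,v_k^\top v_l+6(\beta_k^\top\beta_l)(v_k^\top\beta_l)(v_l^\top\beta_k)\Big].$$
The diagonal terms sum to between $2.964N(U)$ and $9.2N(U)$. The other terms have total absolute value at most
$$3K\rho^2N(U)+6\rho\sum_{k,l}(v_k^\top\beta_l)^2\le\big(3K\rho^2+6\rho\|B\|_{op}^2\big)N(U)\le0.062N(U).$$
This proves the first claim, and (2.1) gives the second. For the third, factor each difference of cubes and use (2.2):
$$\|f_B-f_A\|_{L^2}\le3\sqrt{15}\,(1.003)^2\sum_k\eta_k\|\beta_k-a_k\|\le11.7R\sqrt K\cdot4r\le0.022.\qquad\blacksquare$$

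### A.2 Proof of Lemma 2: Empirical Curvature

The first two bounds in (4.4) follow from tail bounds and Section 2. Since $f_A=f_A'[A]/3$, Lemma 1 gives $\mathbb Ey^2\ge1.8K$. Also $\mathbb Ey^2\le CK^2$ and $\mathbb Ey^4\le C(\mathbb Ey^2)^2$, so Chebyshev's inequality gives the bounds on $\phi$.

Under (4.4), every $B\in\mathcal R$ satisfies
$$|x_i^\top\beta_k|\le2M,\qquad|f_B(x_i)-f_A(x_i)|\le CM^3,\qquad|f_B(x_i)-y_i|\preceq1+\sigma. \tag{A.1}$$

**A uniform law.** Let $[z]$ denote $z$ clipped to $[-M^5,M^5]$. Take $B\in\mathcal B$, $\|\beta\|\le1.003$, $\|u\|=1$, and $U$ with $\mathbb Ef_B'[U]^2=1$. Consider
$$G_1=\big[f_B'[U]^2\big],\qquad G_2=\big[(x^\top\beta)^4\big](x^\top u)^2,$$
$$G_3=\big[(f_B-f_A)\,x^\top\beta\big](x^\top u)^2,\qquad G_4=\big[\epsilon\,x^\top\beta/\sigma\big](x^\top u)^2.$$
Each has $\psi_1$-norm $\preceq1$. Its parameters lie in a ball of radius $n$ and dimension $d\le CK^2s$, with $d\le CKs$ for $G_4$.

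Each $G_j$ is Lipschitz in its parameters with constant $\Lambda=n^C(1+\|x\|+|\epsilon|/\sigma)^6$. By Markov's inequality, $\mathbb E_n\Lambda\le n\mathbb E\Lambda\le n^{C}$ with probability at least $1-1/n$. A net with $e^{Cd\log n}$ points then approximates both $\mathbb E_nG_j$ and $\mathbb EG_j$ within $1/n$. Bernstein's inequality and a union bound give, with probability at least $1-C/n$,
$$\sup|\mathbb E_nG_j-\mathbb EG_j|\preceq\sqrt{d/n}.$$
By (4.3) these deviations are $o(1)$, and that of $G_4$ remains $o(1)$ after multiplication by $\sigma$.

**The Hessian.** The facts in Section 2 and Lemma 1 give
$$\mathbb EG_1\ge1-M^{-5}\,\mathbb Ef_B'[U]^4=1-o(1),\qquad\mathbb EG_2\le15.2,\qquad|\mathbb EG_3|\le0.09.$$
Moreover $\mathbb EG_4=0$, because $G_4$ is odd in $x$.

Now let $B\in\mathcal R$ and $\beta=\beta_k$. By (4.4) and (A.1), clipping does not affect $G_2,G_3,G_4$ at the sample points, and it can only decrease $G_1$. For any $U$,
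$$\tfrac12\nabla^2\mathcal L(B)[U,U]=\mathbb E_nf_B'[U]^2+6\sum_k\eta_k\,\mathbb E_n\big[(f_B-f_A-\epsilon)(x^\top\beta_k)(x^\top u_k)^2\big].$$
The bounds on $G_3$ and $G_4$ show that the second term has absolute value at most $N(U)$. The bounds on $G_1$ and $G_2$, with Lemma 1 and Cauchy–Schwarz, give
$$16N(U)\le\mathbb E_nf_B'[U]^2\le9K\sum_k\eta_k^2\,\mathbb E_n(x^\top\beta_k)^4(x^\top u_k)^2\le144KN(U).$$
Since $0.999\|U\|^2\le N(U)\le1.001R^2\|U\|^2$, (4.5) follows. $\blacksquare$

### A.3 Proof of Lemma 3: Contraction

Let $U=B-B'\ne0$, let $H$ be the average of $\nabla^2\mathcal L$ along the segment from $B'$ to $B$, and put $Q=\langle U,HU\rangle$. By Lemma 2, $H$ is positive definite, $\alpha\|H\|_{op}\le1$ and $Q\ge\|U\|^2$. Hence
$$\|U-\alpha HU\|\le\big(\|U\|^2-\alpha Q\big)^{1/2}\le\|U\|-\alpha\sqrt Q/2.$$

At a point $\tilde B$ of the segment, the derivative of $w_{ki}$ is
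$$\dot w_{ki}=6\eta_k\Big(f'_{\tilde B}[U](x_i)\,(x_i^\top\tilde\beta_k)^2+2\big(f_{\tilde B}(x_i)-y_i\big)(x_i^\top\tilde\beta_k)(x_i^\top u_k)\Big).$$
By (A.1), (4.4) and (4.5),
$$\frac1n\sum_k\|\dot w_k\|^2\preceq K\,\mathbb E_nf'_{\tilde B}[U]^2+(1+\sigma)^2\|U\|^2\preceq(K+\sigma^2)\,\nabla^2\mathcal L(\tilde B)[U,U].$$
Integrate along the segment and use $m\lambda^2/n\le C\delta^2/K$ and (4.3). This gives
$$m\|h(B)-h(B')\|^2\preceq\frac{\delta^2}K(K+\sigma^2)Q\preceq\delta Q.$$
By (2.3), the left side of the lemma is therefore at most
$$\|U-\alpha HU\|+3\alpha\sqrt m\,\|h(B)-h(B')\|\le\|U\|-\alpha\sqrt Q/4\le(1-\alpha/4)\|U\|.\qquad\blacksquare$$

### A.4 Proof of Lemma 4: Displacement of the Truth

At $A$ we have $w_{ki}=-6\eta_k\epsilon_i(x_i^\top a_k)^2$. Let $g_{kj}=n^{-1}\sum_iw_{ki}x_{ij}$ and $J_k=\operatorname{supp}(a_k)$. Each of the following bounds fails with probability at most $2e^{-\lambda^2/2}=2(np)^{-2}$.

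- For $j\notin J_k$, column $j$ of $X$ is independent of $w_k$. The Gaussian tail bound gives $|g_{kj}|\le h_k$, so this coordinate stays zero.
- For $j\in J_k$, the terms $w_{ki}x_{ij}$ are independent and symmetric. Hoeffding's inequality for their signs gives $g_{kj}^2\le\lambda^2n^{-2}\sum_iw_{ki}^2x_{ij}^2$.

Since $K\le Cp$, all these bounds hold together with probability at least $1-C/n^2$.

Put $Z_i=\sum_kw_{ki}^2\big(s+\sum_{j\in J_k}x_{ij}^2\big)$. These variables are i.i.d. with $L^2$-norm at most $C\sigma^2Ks$. By Chebyshev's inequality, $\mathbb E_nZ\le C\sigma^2Ks$ with probability at least $1-1/n$. Both claims now follow from
$$\|\Phi(A)-A\|^2\le2\alpha^2\sum_k\sum_{j\in J_k}(g_{kj}^2+h_k^2)\le\frac{2\alpha^2\lambda^2}n\mathbb E_nZ,\qquad s\|h(A)\|^2\le\frac{\lambda^2}n\mathbb E_nZ.\qquad\blacksquare$$

## B Proof of Theorem 1: Gradient Update

### B.1 Support and error recursion

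The restricted iterates depend only on the noise and the design columns in $F$. Given these, for $j\notin F$ the $j$th coordinate of the unrestricted gradient $\nabla_k\mathcal L(B^{(t)})$ is $N(0,h_k^2/\lambda^2)$. Outside an event of probability $2TKp(np)^{-2}\le CT/n^2$, all such coordinates are thresholded to zero. The restricted and unrestricted iterations then coincide.

Work on the events of Lemmas 2 and 4, and note that $A\in\mathcal R$. In case (a), $B^{(t+1)}=\Phi(B^{(t)})$. In case (b), (2.3) gives
$$\|B^{(t+1)}-\Phi(B^{(t)})\|\le2\alpha\sqrt m\,\big(\|h(B^{(t)})-h(A)\|+\|h(A)\|\big).$$
In both cases, Lemmas 3 and 4 show that if $B^{(t)}\in\mathcal R$, then
$$\|B^{(t+1)}-A\|\le(1-\alpha/4)\|B^{(t)}-A\|+\alpha\xi/4,\qquad\xi=C\sigma\delta\sqrt{\nu/K}. \tag{B.1}$$

Choose $C_0$ so that $4R^{2/3}\xi^2\le\mathcal E_2\sigma^2s\log(np)/n$. Then $t^*\ge0$ gives $\xi\le r$. Thus, if all iterates before time $t$ lie in $\mathcal R$,
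$$\|B^{(t)}-A\|\le1.34r(1-\alpha/4)^t+\xi\le3r. \tag{B.2}$$

The left side of (4.1) equals $\sum_k\eta_k^{2/3}\|\beta_k^{(t)}-a_k\|^2$. By (B.2) it is at most
$$4R^{2/3}\big(r^2(1-\alpha/4)^{2t}+\xi^2\big).$$
Since $\alpha\ge c\mu/K^2$, this gives (4.1). Integrating Lemma 1 along a segment gives $\|\mathcal T_B-\mathcal T^*\|^2\le10N(B-A)$ on $\mathcal B$, so (4.2) follows from (4.1).

It remains to show that the iterates stay in $\mathcal R$.

### B.2 Staying in the region: the soft rule

Let $\Phi_i$ and $B^{(t,i)}$ be the update map and the iterates obtained when $(x_i,y_i)$ is replaced by $(0,0)$. They are independent of $x_i$. Hence, with probability at least $1-(T+1)/n^2$,
$$|x_i^\top(\beta_k^{(t,i)}-a_k)|\le M\|\beta_k^{(t,i)}-a_k\|\qquad\text{for all }i,k\text{ and }t\le T. \tag{B.3}$$

Let $B\in\mathcal R$. By (A.1), $|w_{ki}|\preceq1+\sigma$, so $\|\nabla_k\mathcal L\|$ and $\sqrt m\,h_k$ are $\preceq1+\sigma$. Removing observation $i$ changes $\nabla_k\mathcal L$ and $\sqrt m\,h_k$ by $\preceq(1+\sigma)\lambda\sqrt m/n$. It changes $\alpha$ by $\preceq\alpha K/n$, because $y_i^2\preceq K^2$ and $\phi\ge K$. By (2.3) and (4.3),
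$$\|\Phi(B)-\Phi_i(B)\|\preceq\alpha(1+\sigma)\frac{\sqrt K(\lambda\sqrt m+K)}n\preceq\frac{\alpha(1+\sigma)\delta}{\sqrt n}\preceq\frac\alpha{\sqrt n}. \tag{B.4}$$

Put $\tau=(n\delta)^{-1/2}$, so that the left side of (B.4) is at most $\alpha\tau/4$. Since $K\sqrt s\,\tau\le\sqrt\delta$, we also have $\tau\le r$ and $\sqrt K\|x_j\|\tau=o(1)$ for every $j$.

We prove by induction on $t$ that $\|B^{(t)}-B^{(t,i)}\|\le\tau$ for all $i$, and that the iterates before time $t$ lie in $\mathcal R$. This is trivial at $t=0$.

Assume it at time $t$. By (B.2), $B^{(t)}$ and all $B^{(t,i)}$ lie in $\mathcal B$. Each of these points $B$ is within $2\tau$ of $B^{(t,j)}$, for every $j$. Hence (B.3) gives
$$\sum_k|x_j^\top(\beta_k-a_k)|\le4r\sqrt K\,M+2\sqrt K\|x_j\|\tau\le M.$$
So all these points lie in $\mathcal R$. Lemma 3 and (B.4) then give
$$\|B^{(t+1)}-B^{(t+1,i)}\|\le(1-\alpha/4)\tau+\alpha\tau/4=\tau.$$
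This closes the induction and proves case (a). $\blacksquare$

### B.3 Staying in the region: arbitrary rules

Let $V$ be the span of the $d=K(T+2)\le M$ vectors $a_k$ and $\beta_k^{(t)}$, $t\le T$. We show that, with probability at least $1-C/n$,
$$|x_i^\top v|\le2\sqrt d\,(\log n)\|v\|\le M\|v\|\qquad(v\in V,\ i\le n). \tag{B.5}$$
Then every iterate in $\mathcal B$ lies in $\mathcal R$, and induction with (B.2) proves case (b). If $d\ge m$, then (B.5) follows from $\max|x_{ij}|\le\log n$. So assume $d<m$.

**Conditioning.** Given the noise, the iteration uses $X$ only through successive products. These are first the $Xa_k$, and then, at each step, the $X\beta_k^{(t)}$ and $X^\top w_k(B^{(t)})$.

Orthonormalize the right multipliers in order, obtaining $v_1,\dots,v_d$. If a multiplier lies in the span of its predecessors, insert a new direction determined by the past. Orthonormalize the left multipliers too, discarding dependent ones.

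At any stage, let $\Pi$ and $P$ project onto the right and left directions used so far. Given the past, $(I-P)X(I-\Pi)$ has the law of $(I-P)\tilde X(I-\Pi)$, where $\tilde X$ is a fresh Gaussian matrix [6, 7]. This follows by induction, since each direction is determined by the past and orthogonal components of a standard Gaussian vector are independent.

Let $P_j$ be the left projection just before $v_j$ is used. With fresh $\tilde g_j\sim N(0,I_n)$, write
$$Xv_j=g_j+z_j,\qquad g_j=(I-P_j)Xv_j+P_j\tilde g_j,\qquad z_j=P_j(Xv_j-\tilde g_j).$$
The $g_j$ are i.i.d. $N(0,I_n)$ and independent of the noise.

Let $q$ be a left direction used before $v_j$, and let $\Pi$ be the right projection at that time. Then $|q^\top Xv_j|\le\|(I-\Pi)X^\top q\|$, and the last vector is conditionally $N(0,I-\Pi)$. Since $P_j$ has rank at most $d$, with probability at least $1-C/n$ we have
$$\|z_j\|\preceq\sqrt m\quad\text{and}\quad\|g_j\|_\infty\le\log n\qquad\text{for all }j.$$

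**The remainders have small entries.** Let $\psi(\epsilon,g)$ list the normalized Hermite polynomials of degree at most $5$ in $g\in\mathbb R^d$, together with their products with $\epsilon/\sigma$. These $D\preceq1$ functions are orthonormal.

Evaluate them at the points $(\epsilon_i,g_{1i},\dots,g_{di})$. Each entry of $\mathbb E_n\psi\psi^\top-I$ has fourth moment at most $C/n^2$. By Markov's inequality and a union bound, $\lambda_{\min}(\mathbb E_n\psi\psi^\top)\ge1/2$, except with probability $CD^6/n^2\le1/n$.

We claim that $\|z_j\|_\infty\le\sqrt\delta$ for all $j$. Assume this for all $l<j$. Replace $g_l$ by $Xv_l$ for those $l$, and call the resulting feature vectors $\psi_i'$. Each feature changes by $\preceq\sqrt\delta$, so
$$\|\psi_i'\|\preceq1,\qquad\lambda_{\min}(\mathbb E_n\psi'\psi'^\top)\ge1/4.$$

The vector $z_j$ is a linear combination of earlier vectors $w_k(B^{(t)})$. Their entries are values of polynomials in $(\epsilon_i,x_i^\top v_1,\dots,x_i^\top v_{j-1})$, affine in $\epsilon_i$ and of degree at most $5$ in the other variables. Hence $z_{ji}=\theta^\top\psi_i'$ for a single vector $\theta$, and
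$$\|z_j\|_\infty\preceq\|\theta\|\le2\|z_j\|/\sqrt n\preceq\sqrt{m/n}\preceq\delta.$$
This proves the claim. Therefore $|x_i^\top v_j|\le2\log n$ for all $i,j$, which gives (B.5). $\blacksquare$

## C Proofs of the Counterexamples

### C.1 Proof of Proposition 1

Take $\eta=\eta^*=1$, $\beta^*=e_1$ and $\beta^{(0)}=e_1+\varepsilon_0x_1/\|x_1\|$. Condition 4 holds for large $s$. All estimates below hold with probability tending to one.

We have $x_1^\top\beta^{(0)}\sim\varepsilon_0\sqrt s$. So the first entry of $w(\beta^{(0)})$ equals $nW$ with $W\asymp\sqrt s$. For $i\ge2$, the vector $x_i$ is independent of $\beta^{(0)}$, so the other entries are $O(\log^Cs)$. Hence, uniformly in $j$,
$$(\nabla\mathcal L)_j=Wx_{1j}+O(\log^Cs),\qquad h\sim W\sqrt{12\log s}.$$
Also $\max_j|x_{1j}|\sim\sqrt{2\log s}$ and $\alpha\to\mu/(15+\sigma^2)$. Every coordinate of $\beta^{(0)}-\alpha\nabla\mathcal L$ is therefore smaller than $\alpha h$ in absolute value. Thus $\beta^{(1)}=0$, and $0$ is a fixed point of (3.2). $\blacksquare$

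With the level $h/6$ of [1, Lemma 14], the same estimates give $\|\beta^{(1)}\|\to\infty$. The printed theorem therefore fails under either normalization.

### C.2 Proof of Proposition 2

**Construction.** Use the rule $\varphi_h(u)=(u+h\operatorname{sign}u)\mathbf 1\{|u|>h\}$, and take $\eta_k=\eta_k^*=1$. Split the factors into two groups of equal size. Set
$$\beta_k^*=\sqrt{1-\rho}\,e_k+\sqrt\rho\,e_{K+1}$$
in the first group, and use $e_{K+2}$ in place of $e_{K+1}$ in the second. Fix $\rho>0$ small enough that Condition 2 holds. In particular $K\rho^2\le1$.

Let $\bar h=6\sqrt3\,\sigma\lambda/\sqrt n$. Pair the factors across the groups and give each pair $s$ spare coordinates of its own, so that $p=K+2+Ks/2$. To obtain $B^{(0)}$ from $A$, put $\bar h/\rho^2$ in these coordinates of the first member of the pair, and $-\bar h/\rho^2$ in those of the second.

**Linearization.** For large $n$, a ball of radius $O(\bar h)$ about $A$ lies in $\mathcal R$. By (B.1), the iterates stay in such a ball for all time. The dimension is fixed and $\nabla\mathcal L(A)=O_P(n^{-1/2})$. So, uniformly on this ball,
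$$h_k(B)=\bar h(1+o_P(1)),\qquad\nabla\mathcal L(B)=H(B-A)+o_P(\bar h),$$
where $H$ is the population Hessian at $A$. By parity, $H$ does not couple a spare coordinate to any other coordinate. Its block on each spare coordinate is
$$H^0_{kl}=18\big(1+2\langle\beta_k^*,\beta_l^*\rangle^2\big).$$

**The reduced recursion.** First omit the $o_P$ terms. In units of $\bar h$, the entries in one spare coordinate are $(u,-v,\dots,-v)$ on the first group, up to order, and their negatives on the second. Initially $u=\rho^{-2}$ and $v=0$. With $J=K/2-1$, a gradient step gives
$$u'=(1-36\alpha)u+36\alpha J\rho^2v,\qquad v'=\big(1-36\alpha(1+(J-1)\rho^2)\big)v+36\alpha\rho^2u.$$
If $u',v'>\alpha$, thresholding adds $\alpha$ to each. Since $\alpha\le1/1200$, induction shows that $u',v'\ge2\alpha$ at every step. Hence $v_{t+1}\ge(1-72\alpha)v_t+\alpha$. As $\alpha$ is bounded away from zero, $v_t\ge1/100$ for all $t\ge t_0$, with $t_0$ independent of $n$.

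Now restore the $o_P$ terms. While both recursions have the same sign pattern, their difference obeys $\Delta_{t+1}=(I-\alpha H^0)\Delta_t+o_P(1)$, uniformly in $t$. The operator norm of $I-\alpha H^0$ is bounded away from $1$, so $\Delta_t=o_P(1)$ for all time. The margin $u',v'\ge2\alpha$ then preserves the sign pattern.

For $t\ge t_0$, at least $(K-2)Ks/2$ entries of $B^{(t)}-A$ therefore exceed $\bar h/200$ in absolute value. By Lemma 1, $\|\mathcal T_B-\mathcal T^*\|^2\ge2\|B-A\|^2$ near $A$, which completes the proof. $\blacksquare$

### C.3 The normalizations in Remark 2

Take $K=1$.

*The factor 6.* Let $s=1$, $\eta=\eta^*=1$, $\beta^{(0)}=\beta^*$ and $p=n^2$. Given $w$, the gradient coordinates off the support are i.i.d. $N(0,h^2/\lambda^2)$. So $n^{4/3-o(1)}$ of them exceed $h/3$. With level $h/6$, each of these produces an entry of size at least $\alpha h/6\gtrsim n^{-1/2}$, and the error after one step diverges.

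*The constant in $\kappa$.* Let $\eta^*=1$ and $n\to\infty$ with $p$ fixed. Then $\phi\to15+\sigma^2$, and the Hessian at the truth has eigenvalue $54$ on vectors orthogonal to $\beta^*$. To first order, one step multiplies the squared error in these directions by at least $1-7.2\mu$, whereas [1] states $1-32\mu$.

*The relative error.* If $\eta^*\le\varepsilon_0$, an absolute error bound allows $\eta=0$. The estimator is then identically zero.
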